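\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem*{maintheorem}{Main theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\ord}{\operatorname{ord}_p}

\begin{document}

\title[Exact identities behind ``divergent'' supercongruences]{Exact $p$-adic identities behind ``divergent'' Ramanujan-type supercongruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guillera and Zudilin attached nine supercongruences to ``divergent'' series for $1/\pi$ and $1/\pi^2$ and proved three of them. We replace all nine by exact $p$-adic identities between the sums of $pN$ and of $N$ terms, valid for every $N$. The remainder is a $p$-adic analytic function of $N$ whose leading coefficient is an explicit $p$-adic $L$-value. This gives Dwork-type supercongruences modulo $p^{3r}$, $p^{4r}$ and $p^{5r}$, settles conjectures of Guo and of Z.-W.~Sun, and confirms for these series an expansion predicted by Guillera.
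\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

For primes $p>3$ and all $r\ge1$, the supercongruences
\begin{align}
\sum_{n=0}^{p^r-1}\frac{(\frac12)_n^3}{n!^3}(3n+1)4^n
&\equiv p\sum_{n=0}^{p^{r-1}-1}\frac{(\frac12)_n^3}{n!^3}(3n+1)4^n\pmod{p^{4r}},
\label{D1}\\
\sum_{n=0}^{p^r-1}\frac{(\frac12)_n^5}{n!^5}(10n^2+6n+1)(-4)^n
&\equiv p^2\sum_{n=0}^{p^{r-1}-1}\frac{(\frac12)_n^5}{n!^5}(10n^2+6n+1)(-4)^n\pmod{p^{5r}}
\label{D2}
\end{align}
are special cases of the result of this paper. They strengthen two of the three congruences in the main theorem of Guillera and Zudilin~\cite{GZ}. The full list in~\cite{GZ} consists of nine congruences following Zudilin's pattern~\cite{Zu},
\begin{equation}
S(p)\equiv\chi(p)p^mS(1)\pmod{p^{2m+1}},
\qquad\text{where}\quad S(N)=\sum_{n=0}^{N-1}P(n)t(n),\quad m=\deg P.
\label{GZlist}
\end{equation}
The table gives $t$, $P$ and $\chi$ in the order of~\cite{GZ}, so that cases 1--3 are those proved there. Its last three columns enter our theorem.
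\[
\renewcommand{\arraystretch}{1.9}
\begin{array}{c|l|l|c|c|c|c}
 & t(n) & P(n) & \chi & d & \kappa & \kappa^*\\ \hline
1&\frac{(\frac12)_n^3}{n!^3}4^n&3n+1&1&4&7\zeta_p(3)&4\bigl(\frac{-1}p\bigr)\cL_{-4}\\
2&\frac{(\frac12)_n^5}{n!^5}(-4)^n&10n^2+6n+1&1&5&28\zeta_p(3)&7\zeta_p(3)\\
3&\frac{(\frac12)_n^3}{n!^3}(-8)^n&3n+1&\chi_{-4}&3&-2\cL_{-4}&4\bigl(\frac2p\bigr)\cL_{-8}\\
4&\frac{(\frac12)_n^3}{n!^3}64^n&21n+8&1&4&6\zeta_p(3)&64\bigl(\frac{-1}p\bigr)\cL_{-4}\\
5&\frac{(\frac12)_n(\frac14)_n(\frac34)_n}{n!^3}(-\frac{16}9)^n&5n+1&\chi_{-3}&3&-\frac{45}2\cL_{-3}&\\
6&\frac{(\frac12)_n(\frac14)_n(\frac34)_n}{n!^3}(\frac{256}{81})^n&35n+8&1&4&156\zeta_p(3)&\\
7&\frac{(\frac12)_n(\frac13)_n(\frac23)_n}{n!^3}(\frac{27}{16})^n&11n+3&1&4&56\zeta_p(3)&\\
8&\frac{(\frac12)_n^5}{n!^5}(-1024)^n&205n^2+160n+32&1&5&2\zeta_p(3)&896\zeta_p(3)\\
9&\frac{(\frac12)_n(\frac13)_n(\frac23)_n(\frac14)_n(\frac34)_n}{n!^5}(-\frac{27}{16})^n&172n^2+75n+9&1&5&1792\zeta_p(3)&
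\end{array}
\]
Here $(a)_n=\Gamma(a+n)/\Gamma(a)$ for $n\in\Z$, $\chi_D$ is the Kronecker symbol $\bigl(\frac D\cdot\bigr)$, and
\[
\zeta_p(k)=L_p(k,\omega^{1-k}),\qquad \cL_D=L_p(2,\chi_D\omega^{-1})
\]
are values of Kubota--Leopoldt $L$-functions, $\omega$ being the Teichm\"uller character.

\begin{maintheorem}
Let $p$ be an odd prime, with $p>3$ in cases \textup5 and \textup6.

\textup{(i)} In each of the nine cases there is a series $g(n)=\sum_{k\ge0}g_kn^k\in\Q_p[[n]]$ with
\[
g_0=\kappa,\qquad \ord g_k\ge k-\frac{k+d-m-1}{p-1},
\]
such that for all integers $N\ge1$,
\begin{equation}
S(pN)=\chi(p)p^mS(N)+(pN)^d\,t(N)\,g(N).
\label{full}
\end{equation}

\textup{(ii)} In cases \textup{1--4} and \textup8 there is a series $g^*(n)=\sum_{k\ge0}g_k^*n^k\in\Q_p[[n]]$ with
\[
g_0^*=\kappa^*,\qquad \ord g_k^*\ge k-\frac{k+m}{p-1},
\]
such that for all odd $N\ge1$,
\begin{equation}
S\Bigl(\frac{pN+1}2\Bigr)=\chi(p)p^mS\Bigl(\frac{N+1}2\Bigr)+(pN)^{2m+1}\,t\Bigl(\frac{N-1}2\Bigr)g^*(N).
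\label{half}
\end{equation}
\end{maintheorem}

For $p>3$ the numbers $\kappa$, $\kappa^*$ and $t(N)$ are $p$-integral, and the bounds give $g_k,g_k^*\in p\Z_p$ for $k\ge1$. Hence
\begin{equation}
S(pN)\equiv\chi(p)p^mS(N)+\kappa\,(pN)^dt(N)\pmod{(pN)^{d+1}t(N)\Z_p},
\label{cong}
\end{equation}
and similarly for~\eqref{half}. Taking $N=p^{r-1}$ we get Dwork-type congruences modulo $p^{dr}$, among them \eqref{D1} and~\eqref{D2}. The exponent $d$ is best possible whenever $\kappa\ne0$. If $\kappa$ is a unit, then \eqref{cong} gives the exact $p$-adic order of $S(pN)-\chi(p)p^mS(N)$ for every~$N$.

For $p=3$ the congruence \eqref{cong} holds with the modulus divided by~3; here $\cL_{-4}$ and $\cL_{-8}$ are integral, while $\zeta_3(3)$ has order~$-1$. Since $9\mid t(1)$ in case~9, all nine congruences \eqref{GZlist} follow in the ranges of $p$ given in~\cite{GZ}.

Several instances with $N=1$ were known. The congruence \eqref{cong} with $N=1$ is due to Wang and Hu~\cite{WH} in case~1, to Chen, Xie and He~\cite{CXH} in case~3, to Sun~\cite{Su2} in case~4, and to Kh.~and T.~Hessami Pilehrood~\cite{HP} in case~8. For the corresponding half sums in cases 1, 4 and~8 see \cite{MZ,Su2,HP}. Qi~\cite{Qi} recently proved \eqref{GZlist} in cases 7 and~9, and Beukers~\cite{Be} has a modular approach to congruences \eqref{GZlist} with $m=1$ at split primes. For prime powers, Guo and Zudilin~\cite{GuoZ} reached the modulus $p^{3r}$ in cases 1 and~3, while $S(p^r)$ was determined modulo $p^{r+4}$ by Mao~\cite{Ma} in case~2 and by Sun~\cite{Su2} in case~4.

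The congruence \eqref{D1}, with modulus $3^{4r-1}$ for $p=3$, was conjectured by Guo~\cite{Guo}; see also~\cite{GuoZ}. The shape of \eqref{full} was found heuristically by Guillera~\cite{Gu2}, who extended observations of Y.~Zhao on $p$-adic $L$-values. We know of no earlier proof of either statement.

Our WZ-pairs are contiguous relations of Dougall's well-poised series, written in symmetric coordinates. Such relations have been used for series acceleration by Chu and Zhang~\cite{CZ}, Guillera~\cite{Gu1} and Au~\cite{Au}. The gamma symbol and the reduction modulo the image of an operator come from Dwork's theory~\cite{Dw}; compare also~\cite{Zh}. The new ingredient is Lemma~\ref{key}, which constructs an analytic function of all the parameters at once.

Section~\ref{s2} constructs this function and evaluates it at some points. In Section~\ref{s3} we obtain \eqref{full} and \eqref{half} by restricting it to nine lines. Section~\ref{s4} discusses the constants and some further consequences.

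\section{Preidentities}
\label{s2}

We treat two systems in parallel. In both, $X$ is the affine space of vectors $x$ with $\sum_ix_i=2$, and certain linear forms $L$ are called \emph{weights}. Products and sums over $L$ count multiplicities. We write $x_{ij}=x_i+x_j$.

In \emph{System}~I there are three coordinates, the weights are $x_1,x_2,x_3$, each taken three times, and $w=2$. In \emph{System}~II there are six coordinates, the weights are the fifteen forms $x_{ij}$ with $i<j$, and $w=3$.

Let $\Lambda$ be the lattice of vectors with coordinate sum zero and integral weights. For a vector $\lambda$ with integral weights put $\varepsilon(\lambda)=(-1)^{2\lambda_1}$; this sign is invariant under permutations of the coordinates. For $\lambda\in\Lambda$ define
\[
\rho_\lambda(x)=\varepsilon(\lambda)\prod_L(L(x))_{L(\lambda)},\qquad
Q_\lambda(x)=\prod_{L(\lambda)<0}(1-L(x))_{-L(\lambda)},
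\]
so that $\rho_{\lambda+\mu}(x)=\rho_\lambda(x)\rho_\mu(x+\lambda)$. The lattice is generated by the following \emph{steps}: the differences $\alpha_{ij}=e_i-e_j$ of unit vectors and, in System~II, the vectors $\delta_I$ with entries $\frac12$ on a three-element set $I$ and $-\frac12$ elsewhere. For the steps we set
\[
G_{\alpha_{ij}}(x)=\frac{x_j-x_i-1}{Q_{\alpha_{ij}}(x)},\qquad G_{\delta_I}(x)=\frac1{Q_{\delta_I}(x)}.
\]
Explicitly, $\rho_{\alpha_{ij}}=-x_i^3/(1-x_j)^3$ in System~I, while in System~II
\[
\rho_{\alpha_{ij}}=\prod_{k\ne i,j}\frac{x_{ik}}{1-x_{jk}},\qquad
\rho_{\delta_{456}}=\frac{x_{45}x_{46}x_{56}}{(1-x_{12})(1-x_{13})(1-x_{23})};
\]
in each formula the denominator shown is the corresponding $Q$.

\begin{lemma}
\label{WZ}
There are unique rational functions $G_\lambda$ on $X$, $\lambda\in\Lambda$, which extend the above and satisfy
\begin{equation}
G_{\lambda+\mu}(x)=G_\lambda(x)+\rho_\lambda(x)G_\mu(x+\lambda).
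\label{cocycle}
\end{equation}
We have $G_{\sigma\lambda}(\sigma x)=G_\lambda(x)$ for all permutations $\sigma$, and $Q_\lambda G_\lambda$ is a polynomial with integer coefficients.
\end{lemma}

\begin{proof}
For a step $\lambda$ let $(T_\lambda f)(x)=G_\lambda(x)+\rho_\lambda(x)f(x+\lambda)$. We have to extend $\lambda\mapsto T_\lambda$ to a homomorphism on~$\Lambda$. The definitions give $T_{-\lambda}=T_\lambda^{-1}$.

In System~I, the relation $T_{\alpha_{23}}T_{\alpha_{12}}=T_{\alpha_{13}}$ reduces to $(x_3-x_2-1)+(x_2-x_1)=x_3-x_1-1$. The relation $T_{\alpha_{12}}T_{\alpha_{23}}=T_{\alpha_{13}}$ reduces to
\[
a^3(b-c)+b^3(c-a)+c^3(a-b)=0\quad\text{for }(a,b,c)=(x_1,x_2-1,x_3-1),
\]
which holds because $a+b+c=0$. These two relations suffice.

In System~II, the relation $T_{\delta_{125}}T_{\delta_{345}}=T_{\alpha_{56}}$ reduces to
\[
(1-x_{16})(1-x_{26})-x_{15}x_{25}=(x_6-x_5-1)(1-x_{34}),
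\]
which holds on $X$. By symmetry, $T_{\delta_I}T_{\delta_J}=T_{\delta_I+\delta_J}$ whenever $|I\cap J|=1$. Replacing $J$ by its complement inverts $T_{\delta_J}$, so all the $T_{\delta_I}$ commute, and $T_{\alpha_{ij}}=T_{\delta_{ikl}}T_{\delta_{jkl}}^{-1}$. Therefore $T_{\alpha_{ij}}T_{\alpha_{jk}}=T_{\alpha_{ik}}$ and $T_{\delta_{123}}^2=T_{\alpha_{14}}T_{\alpha_{25}}T_{\alpha_{36}}$. These are defining relations of~$\Lambda$. The symmetry of $G_\lambda$ follows from uniqueness.

By \eqref{cocycle}, $G_\lambda$ is an integral polynomial divided by factors $k-L$ with $k\in\Z$. Fix a weight $L$. Some step has $L=1$, and the steps with $L=0$ generate the kernel of $L$ in~$\Lambda$. So we can go from $0$ to $\lambda$ along a path on which $L$ is monotone. Computing $G_\lambda$ along this path shows that the part of its denominator which involves $L$ divides $Q_\lambda$. Factors belonging to distinct weights are coprime, and Gauss's lemma finishes the proof.
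\end{proof}

From now on $p$ is an odd prime. We recall some standard facts about Morita's function $\Gamma_p$ and $\psi_p=\Gamma_p'/\Gamma_p$; see \cite[Chapter~11]{Co}. One has $\Gamma_p(0)=1$, and $\Gamma_p(u+1)/\Gamma_p(u)$ equals $-u$ for $u\in\Z_p^*$ and $-1$ for $u\in p\Z_p$. The product $\Gamma_p(u)\Gamma_p(1-u)$ is a sign depending only on $u$ modulo~$p$. Furthermore,
\begin{equation}
\log\Gamma_p(u)=\psi_p(0)u-\sum_{k\ge3,\ k\text{ odd}}\frac{\zeta_p(k)}ku^k\qquad(u\in p\Z_p),
\label{taylor}
\end{equation}
where $\ord\zeta_p(k)=-1-\ord(k-1)$ if $p-1$ divides $k-1$, and $\zeta_p(k)\in\Z_p$ otherwise. For $p\nmid f$ and $p\nmid D$,
\[
\sum_{j=0}^{f-1}\psi_p'\Bigl(u+\frac jf\Bigr)=f^2\psi_p'(fu),\qquad
\cL_D=\frac1{D^2}\sum_{j=1}^{|D|}\chi_D(j)\psi_p'\Bigl(\frac j{|D|}\Bigr).
\]
Together with $\psi_p(1-u)=\psi_p(u)$, these formulae give, whenever the arguments are $p$-integral,
\begin{equation}
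\begin{gathered}
\psi_p'(0)=\psi_p'(\tfrac12)=0,\quad \psi_p'(\tfrac14)=8\cL_{-4},\quad \psi_p'(\tfrac16)=\tfrac{45}2\cL_{-3},\quad
\psi_p'(\tfrac18)-\psi_p'(\tfrac58)=32\cL_{-8},\\
\psi_p''(0)=-2\zeta_p(3),\quad\psi_p''(\tfrac12)=-14\zeta_p(3),\quad\psi_p''(\tfrac13)=-26\zeta_p(3).
\end{gathered}
\label{psi}
\end{equation}

For $u,v\in\Z_p$ with $u-pv\in\Z$ put $\gamma(u,v)=\Gamma_p(pv)\,(pv)_{u-pv}$. Then
\[
\gamma(u+1,v)=u\gamma(u,v),\qquad\gamma(u,v+1)=-\frac{\gamma(u,v)}{pv},
\]
and $\gamma(u,v)=(-1)^a\Gamma_p(u)$ if $a=pv-u\in\{0,\dots,p-1\}$. Starting from $u=pv$, where $\Gamma_p(pv)\Gamma_p(-pv)=1$, the recurrences give
\begin{equation}
\gamma(u,v)\gamma(1-u,1-v)=-(-1)^{u-pv},\qquad
\gamma(u,v)\gamma(2-u,2-v)=(-1)^{u-pv}\frac{1-u}{p(1-v)}.
\label{refl}
\end{equation}

By a \emph{pair} $(x,y)$ we mean two points of $X(\Z_p)$ such that all the numbers
\[
a_L=pL(y)-L(x)
\]
lie in $\Z$. A function of pairs is always regarded, for each fixed value of $x-py$, as a function of~$y$. Define
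\[
E(x,y)=p^w\varepsilon(x-py)\prod_L\gamma(L(x),L(y)).
\]
This function is invariant under simultaneous permutations of the coordinates of $x$ and~$y$. Since $\sum_LL(\lambda)=0$ on $\Lambda$, we have
\begin{equation}
E(x+\mu,y+\lambda)=E(x,y)\frac{\rho_\mu(x)}{\rho_\lambda(y)}\qquad(\lambda,\mu\in\Lambda).
\label{Eshift}
\end{equation}

We single out a point $o$, a weight $L_0$ and a step $\delta$:
\begin{alignat*}{4}
&\text{System I:}\quad& o&=(0,1,1),& L_0&=x_1,& \delta&=\alpha_{12};\\
&\text{System II:}\quad& o&=(\tfrac12,\tfrac12,\tfrac12,\tfrac12,\tfrac12,-\tfrac12),\quad& L_0&=x_{56},\quad&\delta&=\delta_{456}.
\end{alignat*}
Thus $L_0(o)=0$ and $L_0(\delta)=1$. All weights of $o$ are $0$ or $1$, and an even number of them are~$1$. With $\varphi y=o+p(y-o)$ we therefore get
\[
E(\varphi y,y)=p^w\Phi(y),\qquad\text{where}\quad\Phi(y)=\prod_L\Gamma_p\bigl(pL(y-o)\bigr).
\]

Fix $R$ with $1<R<p^{1-1/(p-1)}$. Let $\A$ be the ring of power series over $\Q_p$, in all coordinates of $y$ but the last, which converge on the closed polydisc of radius~$R$. Its Gauss norm $\|\sum c_{\mathbf k}y^{\mathbf k}\|=\max|c_{\mathbf k}|_pR^{|\mathbf k|}$ is multiplicative and extends to the field of fractions. The norm is invariant under affine changes of coordinates invertible over~$\Z_p$, and
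\begin{equation}
\|f(\,\cdot+\lambda)-f\|\le\|f\|/R\qquad(\lambda\in\Lambda)
\label{shift}
\end{equation}
in $\A$ and in its field of fractions. If $p\nmid i$, then $i-pL(y)$ is a unit of $\A$ of norm~$1$.

\begin{lemma}
\label{Phi}
We have $\Phi\in\A$ and $\|\Phi-1\|\le R/p$. Moreover, $\Phi(y)=1$ whenever $o-y$ is a permutation of $y-o$.
\end{lemma}

\begin{proof}
Put $s_k=\sum_LL(y-o)^k$. As $s_1=0$, the expansion \eqref{taylor} gives
\[
\log\Phi=-\sum_{k\ge3,\ k\text{ odd}}p^k\,\frac{\zeta_p(k)s_k}k .
\]
The coefficients of $\zeta_p(k)s_k/k$ have order at least $-(k-1)/(p-1)$. Indeed, if $p-1$ does not divide $k-1$, this follows from $\ord k\le(k-1)/(p-1)$. If $k=1+j(p-1)$ with $j\ge2$, then $j$ and $k$ are coprime and less than $p^j$, so $1+\ord j+\ord k\le j$. If $k=p$, we use $s_p\equiv s_1^p=0\pmod p$.

Hence the $k$th term has norm at most $(R/p)(p^{1/(p-1)}R/p)^{k-1}$. The series converges in $\A$ to an element of norm at most $R/p<p^{-1/(p-1)}$, and we can exponentiate. The last assertion holds because $\log\Phi$ is an odd symmetric function of $y-o$.
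\end{proof}

For a pair $(x,y)$ put
\[
\Pi(y)=\prod_L\ \prod_{1\le k\le a_L/p}(k-L(y)).
\]
Thus $\Pi=1$ when all $a_L<p$. Write $x=\varphi y+\nu$ with $\nu\in\Lambda$. Then
\begin{equation}
Q_\nu(\varphi y)=\prod_L\ \prod_{(p-1)L(o)<i\le a_L}(i-pL(y))=p^{\deg\Pi}\,\Pi(y)\times(\text{a unit of $\A$ of norm }1).
\label{denom}
\end{equation}
By Lemma~\ref{WZ}, the polynomial $(Q_\nu G_\nu)(\varphi y)$ has norm at most~$1$.

\begin{lemma}
\label{key}
There is a unique function $H$ of pairs, lying in the field of fractions of $\A$ for each value of $x-py$, such that for all $\lambda,\mu\in\Lambda$,
\begin{equation}
H(x,y)-\rho_\lambda(y)H(x+\mu,y+\lambda)=E(x,y)G_\mu(x)-G_\lambda(y).
\label{Heq}
\end{equation}
It is independent of $R$ and invariant under simultaneous permutations. Moreover, $\Pi H\in\A$, and
\begin{equation}
\|H\|\le R^{1-w}/p\qquad\text{if }\deg\Pi\le1.
\label{Hbound}
\end{equation}
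\end{lemma}

\begin{proof}
Put
\[
\beta_\lambda(y)=p^w\Phi(y)G_{p\lambda}(\varphi y)-G_\lambda(y),\qquad
D_\lambda f=Q_\lambda\cdot\bigl(f-\rho_\lambda f(\,\cdot+\lambda)\bigr).
\]
By \eqref{cocycle} and \eqref{Eshift},
\begin{equation}
\beta_{\lambda+\mu}(y)=\beta_\lambda(y)+\rho_\lambda(y)\beta_\mu(y+\lambda).
\label{beta}
\end{equation}
For $\nu=p\lambda$ we have $\Pi=Q_\lambda$, so \eqref{denom} shows that $Q_\lambda\beta_\lambda\in\A$. The main task is to find $h\in\A$ with
\begin{equation}
D_\lambda h=Q_\lambda\beta_\lambda\qquad\text{for all }\lambda\in\Lambda;
\label{heq}
\end{equation}
it will be $H(\varphi y,y)$. The function $G_\delta$ is homogeneous of degree $-w$ in $y-o$. Splitting off the first step of $p\delta$ therefore gives
\begin{equation}
\beta_\delta=(\Phi-1)G_\delta+p^w\Phi\cdot\rho_\delta(\varphi y)\,G_{(p-1)\delta}(\varphi y+\delta).
\label{betadelta}
\end{equation}
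The last factor lies in $\A$ and has norm at most $1$, because its denominator consists of factors $i-pL(y)$ with $p<i<2p$.

\smallskip
\emph{Solutions on hyperplanes.}
For an integer $M\ge0$ let $X_M$ be the hyperplane $L_0(y)=-M$, and let $\A_M=\A/(L_0+M)$. No $Q_\lambda$ vanishes identically on $X_M$, so $\beta_\lambda$ and $\rho_\lambda$ restrict to it. If $L_0(\lambda)>M$, then $\rho_\lambda$ vanishes on~$X_M$. By \eqref{beta} with $L_0(\mu)\ge0$, the restriction
\[
h_M=\beta_\lambda|_{X_M},\qquad L_0(\lambda)>M,
\]
does not depend on $\lambda$. Another use of \eqref{beta} gives
\begin{equation}
h_M(y)=\beta_\mu(y)+\rho_\mu(y)h_{M-L_0(\mu)}(y+\mu)\qquad\text{on $X_M$, if }L_0(\mu)\le M.
\label{hM}
\end{equation}

We show by induction that $h_M\in\A_M$. Each factor $1-L$ with $L\ne L_0$ can be taken as a coordinate on $X_M$, and so is a prime element of~$\A_M$. By \eqref{betadelta}, $h_0=(\Phi-1)G_\delta$. In System~I this is zero by Lemma~\ref{Phi}. In System~II the denominator of $G_\delta$ is $(1-y_{12})(1-y_{13})(1-y_{23})$. If $y_{56}=0$ and $y_{12}=1$, then $y-o$ has the form $(a,-a,b,-b,c,-c)$, so $\Phi=1$. The other two factors behave in the same way, and $h_0\in\A_0$.

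Let $M\ge1$. By \eqref{hM} and induction, $Q_\mu h_M\in\A_M$ for every step $\mu$ with $L_0(\mu)=1$. It is enough to see that these $Q_\mu$ have no common factor on~$X_M$. In System~I they are $(1-y_2)^3$ and $(1-y_3)^3$, and $(1-y_2)+(1-y_3)=-M\ne0$. In System~II the six forms $1-y_{jk}$ with $j<k\le4$ are pairwise non-proportional on $X_M$, since complementary ones add up to $-M$. None of them divides all four polynomials $Q_{\delta_{i56}}$, $i\le4$. This completes the induction.

\smallskip
\emph{Interpolation.}
Let $\theta=\alpha_{23}$ in System~I and $\theta=\delta_{125}$ in System~II, so that $L_0(\theta)=0$. The polynomial $Q_\theta(1-\rho_\theta)$ has degree three. In terms of $z=y-o$, its leading form is
\[
q(z)=z_2^3-z_3^3,\qquad\text{respectively}\quad q(z)=-z_{12}z_{15}z_{25}-z_{34}z_{36}z_{46}.
\]
The vector $v=(0,1,-1)$, respectively $v=\frac12(3,-1,-1,-1,1,-1)$, satisfies $L_0(v)=0$ and $q(v)=2$, respectively $q(v)=1$. Choose a basis of $\Lambda\otimes\Z_p$ which begins with $v$, ends with $\delta$, and has all other vectors in the kernel of~$L_0$. In the corresponding coordinates, the last one is $L_0$, and $q$ is a cubic in the first one with unit leading coefficient.

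Let $\A'\subset\A$ consist of the series of degree less than three in the first coordinate. Division by the homogeneous polynomial $q$ shows that $(f,f')\mapsto qf+f'$ is an isometric bijection $\A\oplus\A'\to\A$, where the source has the norm $\max(R^3\|f\|,\|f'\|)$. By \eqref{shift},
\begin{equation}
\|D_\theta f-qf\|\le R^2\|f\|.
\label{symbol}
\end{equation}
Hence $(f,f')\mapsto D_\theta f+f'$ differs from this bijection by an operator of norm at most $1/R<1$, and is bijective too. The same argument applies in each $\A_M$, with $q|_{L_0=0}$ in place of~$q$.

Write $Q_\theta\beta_\theta=D_\theta h+f'$ with $h\in\A$ and $f'\in\A'$. On $X_M$ we also have $Q_\theta\beta_\theta=D_\theta h_M$ by \eqref{hM}. Uniqueness of the division in $\A_M$ gives $h|_{X_M}=h_M$. For any $\lambda$, the element $D_\lambda h-Q_\lambda\beta_\lambda$ of $\A$ now vanishes on $X_M$ for all large $M$, again by \eqref{hM}. A non-zero power series in $L_0$ converging on $\Z_p$ has only finitely many zeros there. So this element is zero, and \eqref{heq} is proved.

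\smallskip
\emph{Uniqueness and estimates.}
Inequality \eqref{symbol} also holds for fractions, and gives $\|D_\theta f\|=R^3\|f\|$. Thus $h$ is the only solution of \eqref{heq} in the field of fractions. As $\delta$ is a permutation of $\theta$, the same equality holds for $D_\delta$, whence $\|h\|=\|\beta_\delta\|$. We have $\|G_\delta\|=R^{-w}$, and $\|\rho_\delta(\varphi y)\|$ equals $1$ in System~I and $p/R$ in System~II. Now \eqref{betadelta} and Lemma~\ref{Phi} give
\[
\|h\|\le\max(R^{1-w}/p,\ p^{1-w}/R)=R^{1-w}/p.
\]

Equation \eqref{Heq} with $x=\varphi y$ and $\mu=p\lambda$ forces $H(\varphi y,y)=h(y)$. With $\lambda=0$ it then forces
\[
H(\varphi y+\nu,y)=h(y)-p^w\Phi(y)G_\nu(\varphi y).
\]
Conversely, this function satisfies \eqref{Heq} by \eqref{cocycle}, \eqref{Eshift} and \eqref{heq}. Its uniqueness implies the symmetry and the independence of~$R$. Finally, \eqref{denom} shows that $\Pi H\in\A$ and $\|H-h\|\le p^{-w}(p/R)^{\deg\Pi}$, which yields \eqref{Hbound}.
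\end{proof}

\begin{lemma}
\label{values}
Let $s,s'\in\Z_p$ satisfy $a=ps'-s\in\{0,\dots,p-1\}$. Parts \textup{(a)--(c)} give values at the pair $(\xi(s),\xi(s'))$.

\textup{(a)} For $\xi(s)=(s,1-s,1)$,
\[
E=(-1)^ap^2,\qquad H=\frac{(-1)^ap^2}2\Bigl(\psi_p'\Bigl(\frac{s+1}2\Bigr)-\psi_p'\Bigl(\frac s2\Bigr)\Bigr).
\]

\textup{(b)} For $\xi(s)=(\frac12,\frac12,\frac12,\frac12,s-\frac12,\frac12-s)$, we have $E=p^3$ and $H=p^3\psi_p''(s)$.

\textup{(c)} For $\xi(s)=(s,s,1-s,1-s,0,0)$ and $s'=\frac34$, we have $H=4p^2\psi_p'(s)$.

\textup{(d)} Let $\eta(c)=(\frac34,\frac14,\frac14,\frac14,\frac14+c,\frac14-c)$. At $(\eta(0),\eta(0))$ we have $E=p^3$ and $H=28p^3\zeta_p(3)$. If $p>3$ and $\epsilon=\chi_{-3}(p)$, then at $(\eta(\frac\epsilon3),\eta(\frac13))$ we have $E=\epsilon p^2$ and $H=135\epsilon p^2\cL_{-3}$.
\end{lemma}

\begin{proof}
At each of these pairs $\Pi(y)\ne0$, so $H$ is regular there.

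(a) The value of $E$ follows from \eqref{refl} and $\gamma(1,1)=-1$. The quotient $V(s)=H/E$ is a continuous function of $s\in\Z_p$. At $\xi(s)$ we have $\rho_\delta=-1$ and $G_\delta=-2/s^2$. Use \eqref{Heq} with $\mu=\delta$, taking $\lambda=0$ if $s$ is a unit and $\lambda=\delta$ otherwise. We find that $V(s)+V(s+1)$ equals $-2/s^2$ in the first case and $0$ in the second. The function $\frac12\bigl(\psi_p'(\frac{s+1}2)-\psi_p'(\frac s2)\bigr)$ satisfies the same equation. The difference of two continuous solutions has period $2$, hence is constant, hence is zero.

(b), (c) Consider pairs with $x_{56}=y_{56}=0$ such that $0\le a_L<p$ for the eight weights $x_{i5},x_{i6}$, $i\le4$. These eight numbers $a_L$ have the even sum $4p-4$. Apply the second formula in \eqref{refl} to $u=x_{12},x_{13},x_{23}$. The three signs multiply to $\varepsilon(x-py)$, and we obtain
\[
E(x,y)=\frac{Q_\delta(x)}{Q_\delta(y)}\,\Psi(x),\qquad\text{where}\quad\Psi(x)=\prod_{i=1}^4\Gamma_p(x_{i5})\Gamma_p(x_{i6}).
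\]
The pair $(x+\delta,y+\delta)$ has $a_{L_0}=p-1$, so $H(x+\delta,y+\delta)$ has no pole along $y_{56}=0$, where $\rho_\delta(y)$ vanishes. Thus \eqref{Heq} with $\lambda=\mu=\delta$ becomes
\[
H(x,y)=\frac{\Psi(x)-1}{Q_\delta(y)}.
\]
For (b), take $y=\xi(s')+b$ and $x=\xi(s)+pb$, where $b=(b_1,b_2,b_3,b_4,0,0)$ has sum zero. Then $Q_\delta(y)=-b_{12}b_{13}b_{23}=\frac13\sum b_i^3$, $Q_\delta(x)=p^3Q_\delta(y)$, and
\[
\Psi(x)=\prod_{i=1}^4\frac{\Gamma_p(s+pb_i)}{\Gamma_p(s-pb_i)}=1+\frac{p^3}3\psi_p''(s)\sum_ib_i^3+O(b^5).
\]
For (c), take $b=(b_1,-b_1,0,0,0,0)$ instead. Then $Q_\delta(y)=b_1^2/2$ and $\Psi(x)=1+2p^2\psi_p'(s)b_1^2+O(b_1^4)$. In both cases let $b\to0$ along a line.

(d) Let $c=c^*=0$, or $c=\frac13$ and $c^*=\frac\epsilon3$. For $c=0$ there are five weights equal to $1$ and ten equal to $\frac12$, and $\varepsilon(x-py)=(-1)^{(p-1)/2}$. So \eqref{refl} gives $E=p^3$. For $c=\frac13$ the integer $c^*-pc$ is even, and the only change is that $\gamma(1,1)^2=1$ is replaced by $\gamma(1+c^*,1+c)\gamma(1-c^*,1-c)=\epsilon/p$. Hence $E=\epsilon p^2$.

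At the point $\eta(\pm c)+k\alpha_{23}$ we have
\[
\rho_{\alpha_{23}}=\frac{k+1}k,\qquad G_{\alpha_{23}}=-\frac{B(k)}k,\qquad\text{where}\quad B(k)=\frac2{(k+\frac12)^2-c^2}.
\]
Consider the pairs $(\eta(c^*)+pk\alpha_{23},\eta(c)+k\alpha_{23})$ with $k\in\Z_p$. On them $E$ is periodic by \eqref{Eshift}, hence constant. By \eqref{Heq}, the analytic function $F(k)=kH$ satisfies
\[
F(k+1)-F(k)=\frac Ep\sum_{j=0}^{p-1}B(pk+j)-B(k).
\]
Here $B(k)=2/(k+\frac12)^2$, respectively $B(k)=3/(k+\frac16)-3/(k+\frac56)$. In the sum, the partial fractions with denominators divisible by $p$ cancel against $B(k)$. It follows that, up to an additive constant, $F(k)$ equals
\[
-2p^2\psi_p'(pk+\tfrac12),\qquad\text{respectively}\quad3\epsilon p\bigl(\psi_p(pk+\tfrac16)-\psi_p(pk+\tfrac56)\bigr).
\]
The required value of $H$ is $F'(0)$, and \eqref{psi} evaluates it.
\end{proof}

\section{Proofs of the identities}
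\label{s3}

To each case we attach a line $\ell(n)$ in $X$, a vector $\lambda\in\Lambda$, a permutation $\sigma$ and a polynomial $C$ of degree $m+w$. Cases 3 and 4 belong to System~I, the others to System~II.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|l|l|c|c}
&\ell(n)&\lambda&\sigma&C(n)\\ \hline
1&(\frac12-n,\frac12-n,\frac{1+n}2,\frac{1+n}2,\frac n2,\frac n2)&\alpha_{51}+\alpha_{62}&(35)(46)&-\frac12n^4\\
2&(\frac{1-n}2,\frac{1-n}2,\frac{1-n}2,\frac{1-n}2,\frac n2,\frac{3n}2)&\delta_{456}+\alpha_{64}&1&-2n^5\\
3&(\frac12+n,\frac{1-n}2,1-\frac n2)&\alpha_{13}&(23)&\frac14n^3\\
4&(2n,1-n,1-n)&\alpha_{12}+\alpha_{13}&1&-n^3\\
5&(\frac34-\frac n2,\frac14-\frac n2,\frac14,\frac14+\frac n3,\frac7{12}+\frac n3,-\frac1{12}+\frac n3)&\alpha_{61}&(12)(465)&\frac1{12}n^3(n-2)\\
6&(\frac12-n,\frac12-n,\frac12,\frac12+\frac{2n}3,\frac16+\frac{2n}3,-\frac16+\frac{2n}3)&\alpha_{51}+\alpha_{62}&(465)&-6n^4\\
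7&(\frac12-n,\frac12-n,\frac12,\frac{1+n}2,\frac n2,n)&\alpha_{51}+\alpha_{62}&(45)&-4n^4\\
8&(\frac{1-n}2,\frac{1-n}2,\frac{1-n}2,\frac{1-n}2,\frac{1-n}2,\frac{5n-1}2)&\delta_{456}+\alpha_{64}+\alpha_{65}&1&-n^5\\
9&(\frac12-n,\frac12-n,\frac12-n,\frac12,n,2n)&\alpha_{61}+\alpha_{53}+\alpha_{62}&1&-128n^5
\end{array}
\]
Here $\sigma$ moves the entry in position $i$ to position $\sigma(i)$. Regarding quotients $t(n+j)/t(n)$ as rational functions of $n$, we have
\begin{equation}
\ell(n+1)=\sigma(\ell(n)+\lambda),\qquad
G_\lambda(\ell(n))=-\frac{P(n)}{C(n)},\qquad
\rho_\lambda(\ell(n))=\frac{C(n+1)t(n+1)}{C(n)t(n)}.
\label{line}
\end{equation}
The first relation is read off from the table. For the other two, take the steps of $\lambda$ in the order listed and use \eqref{cocycle}. Each step contributes one summand to $G_\lambda$ and one factor to $\rho_\lambda$, as follows.
\[
\renewcommand{\arraystretch}{1.8}
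\begin{array}{c|l|l}
&G_\lambda(\ell(n))&\rho_\lambda(\ell(n))\\ \hline
1&-\frac{2(3n+1)}{n^3(n+1)}+\frac{2(2n+1)(3n+1)}{n^4(n+1)}&\frac{(1-n)(2n+1)^2}{2n^2(n+1)}\cdot\frac{(n+1)^2(2n+1)}{n^2(1-n)}\\
2&\frac1{n^3}+\frac{(2n+1)(4n+1)}{2n^5}&\frac{2n+1}{2n^2}\cdot\frac{-(2n+1)^4}{4n^3}\\
3&-\frac{4(3n+1)}{n^3}&\frac{-(2n+1)^3}{n^3}\\
4&-\frac3{n^2}+\frac{8(3n+1)}{n^3}&(-8)\cdot\frac{-(2n+1)^3}{n^3}\\
5&-\frac{12(5n+1)}{n^3(n-2)}&\frac{(1-n)(2n+1)(4n+1)(4n+3)}{18n^3(n-2)}\\
6&-\frac{3(5n+2)}{2n^3(n+2)}+\frac{8(n+1)(5n+1)}{3n^4(n+2)}&\frac{8(2-n)(n+1)(2n+1)}{9n^2(n+2)}\cdot\frac{(n+2)(4n+1)(4n+3)}{9n^2(2-n)}\\
7&-\frac{3n+1}{n^3}+\frac{3(n+1)(4n+1)}{4n^4}&\frac{3(1-n^2)(2n+1)}{8n^2}\cdot\frac{(3n+1)(3n+2)}{4n^2(1-n)}\\
8&\frac1{n^3}+\frac{12}{n^3}+\frac{32(2n+1)(3n+1)}{n^5}&\frac{4(1-n)}n\cdot\frac{8(2n+1)}{n-1}\cdot\frac{(2n+1)^4}{n^4}\\
9&-\frac{6n+1}{4n^3}+\frac{3(4n+1)^2}{32n^4}+\frac{9(3n+1)(4n+1)}{128n^5}&\frac{3(2n+1)^2(4n+1)}{16n^2}\cdot\frac{3n+1}{8n^2(2n+1)}\cdot\frac{-(3n+2)(4n+3)}{4n}
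\end{array}
\]

Put $\lambda_j=\lambda+\sigma^{-1}\lambda+\dots+\sigma^{1-j}\lambda$. Iterating \eqref{line} with the help of Lemma~\ref{WZ}, we get $\ell(n+j)=\sigma^j(\ell(n)+\lambda_j)$ and
\begin{equation}
G_{\lambda_j}(\ell(n))=-\sum_{i=0}^{j-1}\frac{P(n+i)t(n+i)}{C(n)t(n)},\qquad
\rho_{\lambda_j}(\ell(n))=\frac{C(n+j)t(n+j)}{C(n)t(n)}.
\label{iterate}
\end{equation}

For the primes in the theorem, the lines have $p$-integral coefficients and the leading coefficient of $C$ is a unit. No weight takes a constant value from $\Z$ on any of the lines, so the functions of Section~\ref{s2} can be restricted to them. We call a function of $n$ \emph{analytic} if it is a power series converging for $|n|_p\le R$, and we use the Gauss norm of radius $R$. Restriction to a line does not increase the norm of an element of~$\A$.

\begin{proof}[Proof of \textup{\eqref{full}}]
Let $\tau$ be the transposition $(56)$ in cases 5 and 6 if $p\equiv2\pmod3$, and the identity otherwise. Then $\tau\sigma^p=\sigma\tau$, and $(\tau\ell(pn),\ell(n))$ is a pair for which $x-py$ does not depend on~$n$. Put
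\[
f(n)=H(\tau\ell(pn),\ell(n)),\qquad U(n)=E(\tau\ell(pn),\ell(n))\frac{C(n)}{C(pn)}.
\]
The weights of $\ell(0)$ lie in $[0,1]$, except that $x_{15}=\frac43$ in case~5. Computing the $a_L$ at $n=0$, we see that $\Pi=1-y_{15}=(n-2)/6$ in case~5 and $\Pi=1$ in the other cases. By Lemma~\ref{key}, the function $(n-2)f$, respectively $f$, is analytic, and $\|f\|\le R^{1-w}/p$. In particular, $F=Cf$ is analytic and $F(0)=0$.

Lemma~\ref{values} and \eqref{psi} give the values at $n=0$:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|c|c}
\text{case}&\text{part of Lemma~\ref{values}}&E&f(0)\\ \hline
1,2,7,9&\text{(b)},\ s'=\frac12&p^3&-14p^3\zeta_p(3)\\
6&\text{(b)},\ s'=\frac23&p^3&-26p^3\zeta_p(3)\\
8&\text{(b)},\ s'=1&p^3&-2p^3\zeta_p(3)\\
3&\text{(a)},\ s'=\frac12&\chi(p)p^2&-8\chi(p)p^2\cL_{-4}\\
4&\text{(a)},\ s'=0&p^2&0\\
5&\text{(d)}&\chi(p)p^2&135\chi(p)p^2\cL_{-3}
\end{array}
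\]
Hence $U(0)=\chi(p)p^{-m}$ in all cases. In case~4 we also need $f'(0)$. By Lemma~\ref{values}\,(a) with $s=ps'$, the derivative of $H(\varphi y,y)$ at $o$ in the direction $\alpha_{12}$ is
\[
\tfrac14p^3\bigl(\psi_p''(\tfrac12)-\psi_p''(0)\bigr)=-3p^3\zeta_p(3).
\]
By symmetry the derivative in the direction $\alpha_{13}$ is the same, so $f'(0)=-6p^3\zeta_p(3)$.

Now observe that
\[
(\tau\ell(pn+p),\ell(n+1))=\sigma\bigl(\tau\ell(pn)+\tau\lambda_p,\ \ell(n)+\lambda\bigr).
\]
Thus \eqref{Eshift} and \eqref{Heq} with $\mu=\tau\lambda_p$, combined with \eqref{iterate}, become
\begin{align*}
U(n+1)&=U(n)\,\frac{t(pn+p)}{t(pn)}\,\frac{t(n)}{t(n+1)},\\
\frac{t(n+1)}{t(n)}F(n+1)-F(n)&=U(n)\sum_{i=0}^{p-1}P(pn+i)\frac{t(pn+i)}{t(pn)}-P(n).
\end{align*}
The quotients of $t$ here have neither zeros nor poles at integers $n\ge0$. The first relation shows that $U$ is regular at these integers, with $U(n)=U(0)t(pn)/t(n)$. Multiply the second relation by $t(n)$ and sum over $n=0,\dots,N-1$ to obtain
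\begin{equation}
t(N)C(N)f(N)=\chi(p)p^{-m}S(pN)-S(N).
\label{sum}
\end{equation}
This is \eqref{full} with
\[
g(n)=\chi(p)p^{m-d}\,\frac{C(n)f(n)}{n^d}.
\]
The function $g$ is analytic; in case~4 this uses $f(0)=0$. The values found above give $g(0)=\kappa$. Since $\deg C=m+w$,
\[
\|g\|\le p^{d-m}R^{m+w-d}\cdot R^{1-w}/p=(p/R)^{d-m-1}.
\]
Letting $R\to p^{1-1/(p-1)}$ gives the stated bound for $\ord g_k$.
\end{proof}

\begin{proof}[Proof of \textup{\eqref{half}}]
In these cases $\tau=1$. Put $j=(p-1)/2$ and
\[
f^*(n)=H(\sigma^j\ell(pn-j),\ell(n)).
\]
Since $\ell(pn)=\sigma^j\ell(pn-j)+\sigma^j\lambda_j$, we can use \eqref{Eshift} and \eqref{Heq} with the shift $\sigma^j\lambda_j$ in the first argument and no shift in the second. By \eqref{iterate} they give
\[
C(n)\bigl(f^*(n)-f(n)\bigr)=-U(n)\sum_{i=1}^jP(pn-i)\frac{t(pn-i)}{t(pn)}.
\]
Together with \eqref{sum}, this yields for every integer $M\ge1$
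\[
t(M)C(M)f^*(M)=\chi(p)p^{-m}S(pM-j)-S(M).
\]
Take $M=(N+1)/2$. Then $pM-j=(pN+1)/2$ and $M^{2m+1}t(M)=N^{2m+1}t(1)t(M-1)$. So \eqref{half} holds with $g^*$ defined by
\[
g^*(2n-1)=\chi(p)p^{-m-1}t(1)\,\frac{C(n)f^*(n)}{n^{2m+1}}.
\]

At $n=\frac12$ the pair defining $f^*$ is $(\sigma^j\ell(\frac12),\ell(\frac12))$. Up to a simultaneous permutation it is covered by Lemma~\ref{values}:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l|c}
\text{case}&\ell(\frac12)&\text{part of Lemma~\ref{values}}&f^*(\frac12)\\ \hline
1&(0,0,\frac34,\frac34,\frac14,\frac14)&\text{(c)}&-32\chi_{-4}(p)p^2\cL_{-4}\\
2,8&(\frac14,\frac14,\frac14,\frac14,\frac14,\frac34)&\text{(d)}&28p^3\zeta_p(3)\\
3&(1,\frac14,\frac34)&\text{(a)},\ s'=\frac14&-16\chi_{-8}(p)p^2\cL_{-8}\\
4&(1,\frac12,\frac12)&\text{(a)},\ s'=\frac12&-8\chi_{-4}(p)p^2\cL_{-4}
\end{array}
\]
In case~3 we used $(-1)^{\lfloor p/4\rfloor}=\chi_{-8}(p)$. These values give $g^*(0)=\kappa^*$.

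Computing the $a_L$ at $n=\frac12$, we find that $\Pi=1-y_{34}=-n$ in case~1 and $\Pi=1$ otherwise. In every case $C(n)/n^{2m+1}$ is $\Pi$ times a unit of~$\Z_p$. By Lemma~\ref{key}, $g^*$ is analytic and $\|g^*\|\le(p/R)^m$. The bound for $\ord g_k^*$ follows as before.
\end{proof}

\section{``Divergent'' series and their constants}
\label{s4}

For $p>3$, Kummer's congruences give
\[
\zeta_p(3)\equiv\tfrac13B_{p-3},\qquad\cL_{-3}\equiv\tfrac19B_{p-2}(\tfrac13)\pmod p
\]
in terms of Bernoulli numbers and polynomials. Applying \eqref{cong} to $N=1,p,\dots,p^{r-1}$ we obtain, for all $r\ge1$,
\[
\frac{S(p^r)}{p^r}\equiv
\begin{cases}
1+\frac76p^3B_{p-3}&\text{in case 1},\\[2pt]
8+\frac{416}{27}p^3B_{p-3}&\text{in case 6},\\[2pt]
3+\frac72p^3B_{p-3}&\text{in case 7}
\end{cases}
\pmod{p^4},
\]
and in case 5,
\[
\frac{S(p^r)}{p^r}\equiv\chi_{-3}(p)^r+\chi_{-3}(p)^{r-1}\tfrac5{12}p^2B_{p-2}(\tfrac13)\pmod{p^3}.
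\]
These congruences were conjectured by Sun \cite[Conjectures A6, A3, A4 and A13]{Su1}.

Guo also conjectured that for $p=3$ the half sums in case~3 satisfy the Dwork-type congruence modulo $3^{3r+1}$; see \cite{Guo,GuoZ}. This follows from \eqref{half}. Indeed, $\cL_{-8}\equiv L_3(0,\chi_{-8}\omega)=0\pmod3$, because $\chi_{-8}(3)=1$ makes the Euler factor vanish. As $g^*\in\Z_3[[n]]$, we get $g^*(3^{r-1})\equiv0\pmod3$ for $r\ge2$. For $r=1$ we have $S(2)=-3S(1)$ exactly.

The constants $\kappa$ have archimedean counterparts. Read in the direction $n\to-\infty$, a ``divergent'' series becomes one of the convergent upside-down series studied by Guillera and Rogers~\cite{GR}. In cases 3 and 8 these are
\[
\sum_{n=1}^\infty\frac{(3n-1)(-8)^n}{n^3\binom{2n}n^3}=-2L(2,\chi_{-4}),\qquad
\sum_{n=1}^\infty\frac{(-1)^{n-1}(205n^2-160n+32)}{n^5\binom{2n}n^5}=2\zeta(3),
\]
and $\kappa$ is obtained by replacing the $L$-value with its $p$-adic analogue, as Guillera~\cite{Gu2} predicted. In cases 1, 4, 6 and 7 the upside-down sums are rational multiples of $\zeta(2)$. The vanishing of $\zeta_p(2)$ matches the extra power of $pN$ in \eqref{full}.

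Three questions are left open. We have not identified the coefficients $g_k$ with $k\ge1$ as $p$-adic periods. The optimality of $d$ at a given prime rests on $\kappa\ne0$; for the multiples of $\zeta_p(3)$ this holds when $p=3$ or $p\nmid B_{p-3}$, but we do not prove it for all~$p$. Finally, Guillera expects an identity like \eqref{full} for every rational Ramanujan-type series, whereas our proof needs a line with the properties \eqref{line} in one of the two systems.

\end{document}
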